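\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{~$\Box$\par\medskip}

\begin{document}
\begin{center}
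Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE Lusztig cones and the regions of linearity of\\[3pt] Lusztig's function in arbitrary rank}

\bigskip
{\bf Abstract}\\[3pt]
\parbox{5.15in}{
The two alternating reduced words for the longest element of a Weyl group give two parametrizations of the canonical basis, related by a piecewise-linear function $R$. We determine all regions of linearity of $R$ in simply-laced type: they correspond to the faces of an explicit polyhedral cone. We then prove a conjecture of Carter and Marsh, established by them in type $A_4$, in every type $A_n$. Each Lusztig cone is carried linearly onto a simplicial region, every simplicial region arises in this way, and the graph of simplicial regions is the graph of commutation classes of reduced words. The first assertion holds for every simple Lie algebra, while the second holds only in type $A$. In types $D$ and $E$ the second and third become true when ``simplicial'' is replaced by ``unimodular''.}
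\end{center}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $n$, and let $\B$ be the canonical basis of the negative part $U^-$ of its quantized enveloping algebra \cite{K,L1}. Let $w_0$ be the longest element of the Weyl group, of length $N$. A reduced word $\bi$ for $w_0$ labels $\B$ in two ways, by Lusztig's bijection $\phi_\bi:\B\to\N^N$ and by the string parametrization $\psi_\bi:\B\to Y_\bi\subseteq\N^N$. It also defines the Lusztig cone $C_\bi\subseteq Y_\bi$, which was introduced in \cite{L3} in the search for monomials lying in $\B$.

Let $\bj$ and $\bj'$ be the two alternating reduced words. In type $A_n$ these are $135\cdots246\cdots$ and $246\cdots135\cdots$. We study the functions
$$R=\phi_{\bj'}\phi_\bj^{-1}\qquad\mbox{and}\qquad S_\bi^\bj=\phi_\bj\psi_\bi^{-1}.$$
Carter and Marsh \cite{CM} found that in type $A_4$ the function $R$ has $144$ regions of linearity, of which $62$ have the least possible number of walls. They called these regions simplicial. With the help of a computer they showed that the simplicial regions are the images of the Lusztig cones under the maps $S_\bi^\bj$, and that two of them are adjacent precisely when the corresponding commutation classes differ by a long braid relation. They conjectured the same in type $A_n$. The assertion that $S_\bi^\bj(C_\bi)$ is a region is \cite[Conjecture 4.1]{CM}, and the full statement is \cite[Conjecture 1.1]{M2}; see also \cite{CM2}.

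Marsh and Reineke \cite{MR} later obtained linearity results for words adapted to a quiver. The closest work to ours is that of Caldero, Marsh and Morier-Genoud \cite{CMM}. They showed in all types that $C_\bi$ is simplicial, and that it parametrizes a twist, by the Sch\"utzenberger involution, of a multiplicative subset of the dual canonical basis. The linearity of $S_\bi^\bj$ on $C_\bi$ is implicit in this. What it leaves open is whether the image fills a region, and whether there are other simplicial regions. To our knowledge the conjecture has remained unproved for general $n$.

We prove the whole conjecture and find the extent to which it holds in other types. For simply-laced $\g$ we show the following.
\begin{itemize}
\item[(a)] The regions of linearity of $R$ are in bijection with the faces of a cone of dimension $N-n$ (Theorem \ref{regions}). In type $A_n$ they correspond to maximal families of lattice paths satisfying a crossing condition (Corollary \ref{paths}).
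\item[(b)] For each $\bi$, the map $S_\bi^\bj$ is given on $C_\bi$ by an explicit linear formula, and its image is the set of all points of $\N^N$ in a unimodular region $X_\bi$ (Theorem \ref{cones}).
\item[(c)] Every unimodular region is some $X_\bi$ (Theorem \ref{unimod}). In type $A_n$ every simplicial region is unimodular (Corollary \ref{typeA}).
\item[(d)] The map $\bi\mapsto X_\bi$ is an isomorphism from the graph of commutation classes to the graph of unimodular regions (Theorem \ref{graph}).
\end{itemize}
For every simple $\g$, the image of each Lusztig cone is a simplicial region, and these are all the simplicial regions if and only if $\g$ has type $A$ (Theorem \ref{all}). The last section concerns monomials.

The proofs use modules over the preprojective algebra, and no computer calculation. The starting point is that the string parameters for $\bj$ and $\bj'$ can both be read from the socle layers of a general module. The layers which occur turn out to be the zeros of a quadratic form on a cone, where the associated bilinear form is nonnegative. The graded submodules of injective modules which span this cone are familiar from the theory of $q$-characters \cite{HL}, as are the lattice paths \cite{MY}. Descriptions of the inequalities of string cones, and related dualities, may be found in \cite{BZ,GKS}.

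\section{Parametrizations of the canonical basis}

Until \S\ref{other} we assume that $\g$ is simply laced. Let $I$ be the vertex set of the Dynkin diagram, and write $i\sim l$ for adjacent vertices. Let $\alpha_i$ and $\omega_i$ be the simple roots and fundamental weights. Put $\lambda^*=-w_0\lambda$ and $\omega_{i^*}=\omega_i^*$. The Coxeter number is $h$, so $2N=nh$. We write $\one(\cdot)$ for the truth value, $0$ or $1$, of a statement.

A reduced word $\bi=(i_1,\ldots,i_N)$ will always be one for $w_0$. Put $w_k=s_{i_1}\cdots s_{i_k}$ for $k\geq1$, and let $\alpha^k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$. Let $k^-$ and $k^+$ be the previous and the next position carrying the letter $i_k$, with $k^-=0$ if there is no previous one.

Split $I=I_1\sqcup I_2$ so that every edge joins the two parts, and set $I_{d+2}=I_d$. The word $\bj$ consists of the $h$ blocks $I_1,\ldots,I_h$, and $\bj'$ consists of $I_2,\ldots,I_{h+1}$. We label the letter $i$ in the $d$th block of either word by $(i,d)$. Each element of $I\times[1,h]$ then labels exactly one letter of one of the two words.

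\medskip\noindent{\bf Lusztig's parametrization}

We normalize $\phi_\bi$ as in \cite{CM,CMM}. The Kashiwara operator $\widetilde F_{i_1}$ adds $1$ to the first coordinate. A commutation of two letters exchanges two coordinates, and a long braid relation acts by
$$(x,y,z)\mapsto(y+z-m,\ m,\ x+y-m),\qquad m=\min(x,z).$$
These formulae extend $R$ to $\R^N$. For a weight $\lambda=\sum\lambda_i\omega_i$ put $\ell_\bi(\lambda)=(\lambda_{i_1},\ldots,\lambda_{i_N})$. They also show that
\begin{equation}\label{translate}
R(c+\ell_\bj(\lambda))=R(c)+\ell_{\bj'}(\lambda).
\end{equation}
Let $H\subseteq\R^N$ be the $n$-dimensional space spanned by the vectors $\ell_\bj(\lambda)$.

\begin{definition}
A region of linearity of $R$ is a set with non-empty interior of the form $\{c\in\R^N:R(c)=T(c)\}$, where $T$ is linear. A region $X$ is simplicial if it is a polyhedral cone with $N-n$ walls. It is unimodular if $(X\cap\Z^N)/(H\cap\Z^N)$ is a free commutative monoid.
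\end{definition}

We shall see that every region is a polyhedral cone whose largest linear subspace is $H$. So $N-n$ is the least possible number of walls, and unimodular regions are simplicial. Since $H$ meets the interior of $\R_{\geq0}^N$, cutting the regions down to this orthant, as is done in \cite{CM}, loses no region and no wall.

\medskip\noindent{\bf The string parametrization}

We have $\psi_\bi(b)=(a_1,\ldots,a_N)$, where $a_1$ is the number of times that $\widetilde E_{i_1}$ can be applied to $b$, $a_2$ is the number of times that $\widetilde E_{i_2}$ can be applied to the result, and so on. The Lusztig cone $C_\bi$ consists of the $a\in\N^N$ such that
\begin{equation}\label{Lcone}
a_k+a_{k^+}\leq\sum_{k<p<k^+,\ i_p\sim i_k}a_p\qquad\mbox{whenever $k^+$ exists.}
\end{equation}
It is a simplicial cone contained in $Y_\bi=\psi_\bi(\B)$ \cite{CMM}. Define an invertible linear map $\Omega_\bi$ by
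$$\Omega_\bi(a)_k=-a_k-2\sum_{p>k,\ i_p=i_k}a_p+\sum_{p>k,\ i_p\sim i_k}a_p .$$

\begin{theorem}\label{partner} (Morier-Genoud \cite{MG}; see \cite[\S\S4, 5]{CMM}) \\
For each $b\in\B$ there are $b'\in\B$ and a dominant weight $\lambda$ such that, for every reduced word $\bi$,
$$\phi_\bi(b')=\ell_\bi(\lambda)+\Omega_\bi\psi_\bi(b),\qquad \phi_\bi(b)=\ell_\bi(\lambda^*)+\Omega_\bi\psi_\bi(b').$$
\end{theorem}

We call $b$ and $b'$ {\em partners}. They correspond under the Sch\"utzenberger involution between the modules of highest weights $\lambda$ and $\lambda^*$. (The constant term is not evaluated in \cite[\S5]{CMM}. To find it, apply the formula to the lowest weight element of weight $-\lambda$. This has string $(\langle\lambda,\alpha^k\rangle)_k$ and partner $1$.)

\medskip\noindent{\bf Modules over the preprojective algebra}

Let $\Lambda$ be the complex preprojective algebra of the Dynkin diagram. Let $L_i$ be its simple modules and $Q_i$ their injective hulls. Dimension vectors are taken in the root lattice, and $\Lambda(\nu)$ is the variety of modules of dimension vector $\nu=\sum\nu_i\alpha_i$. A module $M$ is rigid if $\Ext^1_\Lambda(M,M)=0$, and its orbit is then open. Define $\psi_\bi(M)$ by removing the $L_{i_1}$-isotypic part of the socle of $M$, then the $L_{i_2}$-isotypic part of the socle of the quotient, and so on, and recording the dimensions removed.

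\begin{theorem}\label{known}
(i) \cite{L2,KS} The variety $\Lambda(\nu)$ has pure dimension $\sum\nu_i\nu_l$, summed over the edges $\{i,l\}$. There is a bijection $b\mapsto\Lambda_b$ from $\B$ to the set of irreducible components of these varieties, such that $\psi_\bi(b)=\psi_\bi(M)$ for general $M\in\Lambda_b$. \\
(ii) \cite[\S4]{ST} For each $w$ in the Weyl group, $Q_i$ has exactly one submodule of dimension vector $\omega_i-w\omega_i$. \\
(iii) \cite{GLS} Given $\bi$, let $V_k\subseteq Q_{i_k}$ be this submodule for $w=w_k$, and let $V_0=0$. Then $V_{k^-}\subset V_k$, with quotient of dimension vector $\alpha^k$. If $k^+$ does not exist then $V_k=Q_{i_k}$. The module $V_1\oplus\cdots\oplus V_N$ is rigid. \\
(iv) \cite{GLS}, \cite[Theorem 5.1]{J} If $\phi_\bi(b)=c$, then the modules having an ascending filtration with factors $(V_k/V_{k^-})^{c_k}$, $k=1,\ldots,N$, form a dense subset of $\Lambda_b$.
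\end{theorem}

Our bijection is the one in \cite{KS,J} composed with Kashiwara's involution $*$, so that socles replace tops. By (iii) and (iv),
\begin{equation}\label{cluster}
\mbox{$\bigoplus_kV_k^{m_k}$ is a general point of $\Lambda_b$, where }\ \phi_\bi(b)_k=\sum_{p\geq k,\ i_p=i_k}m_p .
\end{equation}

\section{Graded modules and socle layers}

A graded module is a module $M=\bigoplus_{i\in I,\,d\in\Z}M_{i,d}$ in which every arrow lowers the {\em height} $d$ by one. Its {\em class} is $[M]=(\dim M_{i,d})\in\Z^{I\times\Z}$, and the unit vectors of this lattice are written $\delta_{i,d}$. For a module or a vector, the suffix $(k)$ means that all heights are raised by $k$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$ in the graded category. Thus $\dim\Ext^1_\Lambda(M,P)=\sum_k\ext(M(k),P)$.

The standard complex for two modules (see \cite{CB}) has the graded form
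\begin{equation}\label{complex}
\bigoplus_{i,d}\Hom(M_{i,d},P_{i,d})\to\bigoplus_{i,d,\ l\sim i}\Hom(M_{i,d},P_{l,d-1})\to\bigoplus_{i,d}\Hom(M_{i,d},P_{i,d-2}).
\end{equation}
Its cohomology groups have dimensions $\hom(M,P)$, $\ext(M,P)$ and $\hom(P(2),M)$. Put
$$\chi(u,v)=\sum_{i,d}u_{i,d}\Big(v_{i,d}+v_{i,d-2}-\sum_{l\sim i}v_{l,d-1}\Big).$$
Omitting the brackets around classes, we obtain
\begin{equation}\label{euler}
\chi(M,P)=\hom(M,P)-\ext(M,P)+\hom(P(2),M).
\end{equation}
Directly from the definition, $\chi(u(2),v)=\chi(v,u)$. Hence also $\ext(M(2),P)=\ext(P,M)$. Our main tool is the symmetric bilinear form
$$e(u,v)=-\chi(u(1),v)=\sum_{i,d}u_{i,d}(Dv)_{i,d},\qquad (Dv)_{i,d}=\sum_{l\sim i}v_{l,d}-v_{i,d-1}-v_{i,d+1}.$$

Grade $Q_i$ with its socle in height $1$. It is also projective, it occupies the heights $1,\ldots,h-1$, and its part in height $h-1$ is its simple top $L_{i^*}$. We have $\hom(M,Q_i(k))=\dim M_{i,k+1}$. Applying (\ref{euler}) to a simple module and $Q_i$ gives
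\begin{equation}\label{DQ}
D[Q_i]=-\delta_{i,0}-\delta_{i^*,h}.
\end{equation}

Call a graded module {\em grounded} if its socle lies in height $1$. An {\em atom of type $i$} is a non-zero graded submodule of $Q_i$. Inclusion of atoms always means inclusion inside the same $Q_i$.

\begin{lemma}\label{basic}
Let $M$ and $P$ be grounded. \\
(i) If $Z$ vanishes in height $1$ then $\hom(Z,P)=0$. Consequently
$$\chi(M,P)=\hom(M,P)-\ext(M,P),\qquad e(M,P)=\ext(M(1),P)\geq0.$$
(ii) If $M$ and $P$ are atoms then $\hom(M,P)=\one(M\subseteq P)$. \\
(iii) The class $[M]$ is a sum of classes of atoms.
\end{lemma}

\begin{pf}
A non-zero submodule of $P$ is non-zero in height $1$. With (\ref{euler}) this gives (i). A graded map between atoms extends to their injective hulls, and $\hom(Q_i,Q_l)=\one(i=l)$. This gives (ii). For (iii), intersect $M$ with the partial sums of its injective hull $Q_{l_1}\oplus\cdots\oplus Q_{l_r}$. The successive quotients are atoms.
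\end{pf}

For any module $M$, let $\gr M$ be the graded module with $\soc^dM/\soc^{d-1}M$ in height $d$. It is grounded. For $b\in\B$, put $v(b)=[\gr M]$ with $M$ general in $\Lambda_b$.

\begin{prop}\label{layers}
The map $b\mapsto v(b)$ is a bijection from $\B$ onto the set $\mathcal V$ of classes $v$ of grounded modules such that $e(v,v)=0$. The coordinate of $\psi_\bj(b)$ or $\psi_{\bj'}(b)$ labelled $(i,d)$ is $v(b)_{i,d}+v(b)_{i,d-1}$.
\end{prop}

\begin{pf}
Consider the submodule of $M$ removed by the first $d$ blocks of either word. By induction on $d$, it agrees with $\soc^dM$ at the vertices of the $d$th block, and with $\soc^{d-1}M$ at the other vertices. This proves the second assertion. As $\psi_\bj$ is injective, so is $b\mapsto v(b)$.

Let $v$ be the class of a grounded module of dimension vector $\nu$. We claim that the locally closed set $\{M\in\Lambda(\nu):[\gr M]=v\}$ has codimension $\frac12e(v,v)$. Since $\Lambda(\nu)$ has pure dimension, this will finish the proof.

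Fix a bigraded space of dimension $v$, filtered by height. Let $\mathcal E$ be the space of representations of the doubled quiver in which all arrows strictly lower the filtration. Let $\mathcal U$ be the space of vertex-preserving endomorphisms which lower it by at least $2$. The preprojective relation is a map $\mu:\mathcal E\to\mathcal U$, and the modules whose socle series is the given filtration form a non-empty open subset of $\mu^{-1}(0)$.

At such a module $M$, filter the differential of $\mu$ by the amount by which heights are lowered. Its graded pieces are the second maps of (\ref{complex}) for the pairs $(\gr M,(\gr M)(k))$, $k\geq0$. These are surjective, since $\hom((\gr M)(k+2),\gr M)=0$. So the open subset is smooth of dimension $\dim\mathcal E-\dim\mathcal U$. Letting the filtration vary adds the dimension $f$ of the variety of such filtrations. Now
$$\dim\mathcal E=\sum_{\{i,l\}}\Big(\nu_i\nu_l-\sum_dv_{i,d}v_{l,d}\Big),\qquad f-\dim\mathcal U=\sum_{i,d}v_{i,d}v_{i,d-1},$$
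where $\{i,l\}$ runs over the edges. The total is $\dim\Lambda(\nu)-\frac12e(v,v)$.
\end{pf}

\section{Regions of linearity of the function $R$}

Let $E$ be the real vector space of vectors supported in the heights $1,\ldots,h-1$. It has dimension $2N-n$. Let $K\subseteq E$ be the polyhedral cone spanned by the classes of atoms. We have $e\geq0$ on $K\times K$.

For $\epsilon=1,2$, let $K_\epsilon$ be spanned by the non-injective atoms with type in $I_\epsilon$. It lies in the space $E_\epsilon$ of vectors supported on the pairs $(i,d)$ with $1\leq d\leq h-2$ and $i\in I_{d+\epsilon-1}$, which has dimension $N-n$. Each such pair occurs in some $\rad Q_l$, so composition series show that $K_\epsilon$ spans $E_\epsilon$. Let $K_0$ and $E_0$ be the cone and the space spanned by the $[Q_i]$. Then
$$E=E_1\oplus E_2\oplus E_0,\qquad K=K_1\oplus K_2\oplus K_0 .$$
The form $e$ vanishes on $E_1\times E_1$ and $E_2\times E_2$ by parity, and on $E_0\times E$ by (\ref{DQ}).

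Call a face $G$ of $K$ {\em null} if $e$ vanishes on $G\times G$. Since $e\geq0$ on $K\times K$, the set $K^{\rm null}=\{v\in K:e(v,v)=0\}$ is the union of the null faces. We say that an atom lies in $G$ if its class does.

Define $\rho=(\rho_\bj,\rho_{\bj'}):E\to\R^{I\times[1,h]}=\R^N\times\R^N$ by
$$\rho(v)_{i,d}=\sum_{d'\geq d}(Dv)_{i,d'}=-(v_{i,d}+v_{i,d-1})-2\sum_{d'>d}v_{i,d'}+\sum_{l\sim i}\sum_{d'\geq d}v_{l,d'}.$$
This is the result of applying $(\Omega_\bj,\Omega_{\bj'})$ to the vector with coordinates $v_{i,d}+v_{i,d-1}$. So $\rho$ is injective. By (\ref{DQ}),
\begin{equation}\label{rhoQ}
\rho([Q_i])=-(\ell_\bj(\omega_i^*),\ell_{\bj'}(\omega_i^*)).
\end{equation}
By Theorem \ref{partner} and Proposition \ref{layers}, partners $b,b'$ satisfy
\begin{equation}\label{key}
(\phi_\bj(b),\phi_{\bj'}(b))=\rho\Big(v(b')-\sum_i\lambda_i[Q_i]\Big).
\end{equation}

\begin{theorem}\label{regions}
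(i) The map $G\mapsto X_G=\rho_\bj(G+E_0)$ is a bijection from the maximal null faces of $K$ to the regions of linearity of $R$. These faces have dimension $N$, and the regions are the maximal cones of a complete fan. On $G+E_0$ we have $R\rho_\bj=\rho_{\bj'}$. \\
(ii) The form $e$ is a perfect pairing between $E_1$ and $E_2$, for which $K_1$ and $K_2$ are dual cones. The maximal null faces are the cones $F\oplus F^\perp\oplus K_0$, where $F$ is any face of $K_1$ and $F^\perp$ is the dual face of $K_2$. \\
(iii) The region $X_G$ is simplicial if and only if $G$ has $N$ extreme rays. It is unimodular if and only if the atoms in $G$ have exactly $N$ distinct classes.
\end{theorem}

\begin{pf}
(i) Let $\Gamma\subseteq\R^N\times\R^N$ be the graph of $R$. Every element of $\B$ has a partner, and the relation is symmetric. So (\ref{translate}), (\ref{rhoQ}) and (\ref{key}) give
\begin{equation}\label{lattice}
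\Gamma\cap\Z^{2N}=\rho\Big(\mathcal V+\sum_i\Z[Q_i]\Big).
\end{equation}
Every rational point of $K^{\rm null}$ has a positive multiple in $\mathcal V$. Thus $\Gamma$ and $\rho(K^{\rm null}+E_0)$ have the same rational points. Both are finite unions of rational polyhedral cones, so they are equal.

Since $\Gamma$ is a graph and $\rho$ is injective, $\rho_\bj$ maps $K^{\rm null}+E_0$ bijectively onto $\R^N$. The images of the cones $G+E_0$, for null faces $G\supseteq K_0$, therefore form a complete fan, and its maximal cones have dimension $N$. Every maximal null face $G$ contains $K_0$. On $X_G$, the function $R$ agrees with the linear map $T_G$ whose graph is $\rho(\R G)$, where $\R G$ is the linear span of $G$. Since $G$ is a face, $(K+E_0)\cap\R G=G+E_0$. So $X_G$ is exactly the set on which $R=T_G$. Finally, a linear map which agrees with $R$ on an open set must be one of the $T_G$.

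(ii) The maximal null faces are the cones $F_1\oplus F_2\oplus K_0$ in which each $F_\epsilon$ is the set of all vectors of $K_\epsilon$ orthogonal to the other. The null face $K_1\oplus K_0$ has dimension $N$, so it is maximal. Hence no non-zero vector of $K_2$ is orthogonal to $K_1$.

Let $F$ be a facet of $K_1$. The fan is complete, so $F\oplus K_0$ lies in a second maximal null face. This has the form $F\oplus F_2\oplus K_0$ with $F_2\neq0$, and any non-zero $y\in F_2$ gives an equation $e(\,\cdot\,,y)=0$ for $F$. Thus $K_1=\{x\in E_1:e(x,K_2)\geq0\}$. As $K_1$ contains no line and $\dim E_1=\dim E_2$, the pairing is perfect. The last assertion is now the usual duality between faces of dual cones.

(iii) The map $\rho_\bj$ identifies $F\oplus F^\perp$ with $X_G/H$, which gives the first statement. By (\ref{lattice}) and Lemma \ref{basic}(iii), it identifies the monoid generated by the classes of the non-injective atoms in $G$ with $(X_G\cap\Z^N)/(H\cap\Z^N)$. Each such class is irreducible in this monoid, since its coordinates in height $1$ add up to $1$. The monoid has rank $N-n$, so it is free precisely when there are $N-n$ such classes.
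\end{pf}

In type $A_n$ this can be made explicit. To $A\subseteq[1,n+1]$ we attach the lattice path
$$p_A(x)=|A\,\triangle\,[1,x]|,\qquad 0\leq x\leq n+1.$$
If $|A|$ and $|A'|$ have opposite parity, then $p_A-p_{A'}$ takes odd values. Let ${\rm cr}(A,A')$ be its number of sign changes. A {\em chamber set} is a subset of $[1,n+1]$ which is neither an initial nor a final interval.

\begin{cor}\label{paths}
In type $A_n$, the regions of linearity of $R$ are in bijection with the maximal collections of chamber sets in which ${\rm cr}(A,A')=1$ whenever $|A|$ and $|A'|$ have opposite parity.
\end{cor}

\begin{pf}
The graded submodules $M_A$ of $Q_m$ correspond to the $m$-element subsets $A$. The class $[M_A]$ is the sum of the $\delta_{x,d}$ with $|x-m|<d<p_A(x)$ and $x+d+m$ odd. Chamber sets give the non-injective atoms. By Theorem \ref{regions} it suffices to show, for opposite parities, that
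$$2e(M_A,M_{A'})={\rm cr}(A,A')-1.$$

Adding $\delta_{x,d}$ to a class replaces a valley of the path at $(x,d-1)$ by a peak at $(x,d+1)$. By induction it follows that, for $d\geq1$, the number $(D[M_A])_{x,d}$ is $1$ if $p_A$ has a valley at $(x,d)$, is $-1$ if it has a peak there, and is $0$ otherwise. So adding $\delta_{x,d}$ to $[M_{A'}]$ changes both sides of the formula by $2(D[M_A])_{x,d}$. If $A'=[1,m']$ then both sides vanish, because $p_A(x)-|x-m'|$ rises weakly up to $x=m'$, falls weakly afterwards, and has opposite signs at its two ends.
\end{pf}

\noindent{\bf Example}\\
In type $A_3$, the cone $K_1$ is the cone over a square. Its $10$ faces give $8$ regions with three walls and $2$ regions with four, as recorded in \cite{CM2}. In type $A_4$ each of $K_1,K_2$ is spanned by $11$ atoms. This accounts for the two regions with $11$ walls in \cite[Table III]{CM}.

\section{The transition function $S_\bi^\bj$ on the Lusztig cone}

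Fix a reduced word $\bi$. The submodules $V_k$ are graded, by the uniqueness in Theorem \ref{known}(ii), so they are atoms. Let $G_\bi$ be the cone spanned by their classes.

\begin{prop}\label{Gi}
The cone $G_\bi$ is a maximal null face of $K$, and its atoms are $V_1,\ldots,V_N$.
\end{prop}

\begin{pf}
By rigidity and Lemma \ref{basic}, we have $e(V_k,V_p)=0$ and $\chi(V_k,V_p)=\one(V_k\subseteq V_p)$. The second matrix is unitriangular, so the $[V_k]$ are linearly independent. Their sum lies in $K^{\rm null}$, so they all lie in some maximal null face $G$. They form a basis of $\R G$, since $\dim G=N$. For each $k$, the identity
\begin{equation}\label{sandwich}
\chi(V_k,u)+\chi(u,V_{k^-})=u_{i_k,1}
\end{equation}
holds when $u=[V_p]$, and hence for all $u\in\R G$.

Let $M$ be an atom of type $i$ in $G$. Take the first $k$ with $i_k=i$ and $M\subseteq V_k$. Then $\hom(M,V_{k^-})=0$, and so
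$$1=\chi(V_k,M)+\chi(M,V_{k^-})\leq\hom(V_k,M).$$
Thus $V_k\subseteq M$, which gives $M=V_k$. A face of $K$ is spanned by its atoms, so $G=G_\bi$.
\end{pf}

We write $X_\bi$ for the region $X_{G_\bi}$. It is unimodular by Theorem \ref{regions}(iii).

\begin{theorem}\label{cones}
For every reduced word $\bi$ we have $S_\bi^\bj(C_\bi)=X_\bi\cap\N^N$. For $a\in C_\bi$,
$$S_\bi^\bj(a)=\rho_\bj\Big(\sum_{k=1}^N\Omega_\bi(a)_k\,([V_k]-[V_{k^-}])\Big).$$
\end{theorem}

\begin{pf}
The first step is the one taken in \cite{CMM}. Let $b,b'$ be partners, and put $a=\psi_\bi(b)$ and $c=\phi_\bi(b')=\ell_\bi(\lambda)+\Omega_\bi(a)$. If $k^+$ exists, then $c_k-c_{k^+}$ is the right side of (\ref{Lcone}) minus the left side. So $a\in C_\bi$ if and only if $c_k\geq c_{k^+}$ for all such $k$.

By (\ref{cluster}), this says that a general point of $\Lambda_{b'}$ is a direct sum of modules $V_k$. By Propositions \ref{layers} and \ref{Gi}, it is equivalent to $v(b')\in G_\bi$. By (\ref{key}) and the injectivity of $\rho_\bj$ on $K^{\rm null}+E_0$, this in turn is equivalent to $\phi_\bj(b)\in X_\bi$. As $C_\bi\subseteq Y_\bi$, the first assertion follows.

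When these conditions hold, $v(b')=\sum_kc_k([V_k]-[V_{k^-}])$. The summand $\ell_\bi(\lambda)$ of $c$ contributes $\sum_i\lambda_i[Q_i]$ to this, and so cancels in (\ref{key}).
\end{pf}

\noindent{\bf Example}\\
In type $A_4$, take $\bi=(3,2,1,4,3,2,3,4,1,3)$ and $a=(0,1,1,1,1,1,0,0,0,0)$. Then $\Omega_\bi(a)=(1,-1,0,0,0,-1,0,0,0,0)$, so
$$S_\bi^\bj(a)=\rho_\bj([L_3]-[Q_2])=(0,0,0,0,0,1,0,0,0,1).$$
This agrees with the calculation in \cite[\S6]{CM}.

\medskip\noindent{\bf Remark}\\
Marsh \cite{M2} asked whether $\bj,\bj'$ could be replaced by any pair of opposite reduced words. They cannot. In type $A_3$, take $\bk=(1,2,1,3,2,1)$, $\bk'=(3,2,3,1,2,3)$ and $\bi=(2,1,3,2,1,3)$. Let $M$ be the rigid module with top $L_2$ and radical $L_1\oplus L_3$. Then
$$\psi_\bk(M)+\psi_\bk(V_1)=(1,1,0,1,1,0)=\psi_\bk(V_2)+\psi_\bk(V_3),$$
and by symmetry the same relation holds for $\bk'$. Let $b$ be a partner of the element whose component contains $M$. By Theorem \ref{partner}, a linear map which agrees with $\phi_{\bk'}\phi_\bk^{-1}$ on $\phi_\bk\psi_\bi^{-1}(C_\bi)$ also agrees with it at $\phi_\bk(b)$. But $\psi_\bi(b)\notin C_\bi$, because $M$ is not a sum of modules $V_k$.

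\section{The unimodular regions}

We now prove the converse.

\begin{theorem}\label{unimod}
Every unimodular region of linearity of $R$ is $X_\bi$ for some reduced word $\bi$.
\end{theorem}

Let $X_G$ be unimodular. Let $\CA$ be the set of atoms in $G$, and let $\CA_i$ be the set of those of type $i$. They have exactly $N$ distinct classes, which are linearly independent. As $G$ is a face, we have the following.
\begin{itemize}
\item[($\dagger$)] If $M,P\in\CA$ and $[M]+[P]=[M']+[P']$ for atoms $M',P'$, then $M',P'\in\CA$ and $\{[M'],[P']\}=\{[M],[P]\}$.
\end{itemize}
We shall arrange the elements of $\CA$ in a sequence whose types spell the required word.

\begin{lemma}\label{chain}
Each $\CA_i$ is a chain under inclusion, with largest element $Q_i$. For $M,P\in\CA$ we have $\ext(M,P)=0$, and hence $\chi(M,P)=\one(M\subseteq P)$.
\end{lemma}

\begin{pf}
For $M,P\in\CA_i$, apply ($\dagger$) to $M\cap P$ and $M+P$. It shows that $M\cap P$ is $M$ or $P$. So $\CA_i$ is a chain, and an element of $\CA$ is determined by its class.

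Suppose that $0\to P\to Z\xrightarrow{g}M\to0$ does not split, where $P\in\CA_l$ and $M\in\CA$. Let $f:Z\to Q_l$ be any graded extension of the inclusion of $P$. Then $f(Z)\neq P$. Also $\ker f\neq0$, since $Z$ has dimension $2$ in height $1$, and $g$ is injective on $\ker f$. So $f(Z)$ and $g(\ker f)$ are atoms whose classes add up to $[M]+[P]$. By ($\dagger$),
$$f(Z)=M,\qquad g(\ker f)=P,\qquad P\subsetneq M\subseteq Q_l .$$
Now $f$ and $g$ induce surjections $Z\to M/P$ with the same kernel $P+\ker f$. These differ by an automorphism of $M/P$. If $t$ is an eigenvalue of that automorphism, then $f-tg$ extends the inclusion of $P$ and has image smaller than $M$. This contradicts what we proved for every such extension.
\end{pf}

Thus $|\CA|=N$. For $M\in\CA_i$, let $M^-$ be its predecessor in the chain $\CA_i\cup\{0\}$, and put $\Delta_M=[M]-[M^-]$. Let $\CA^\circ$ be the set of the $N-n$ non-injective elements of $\CA$. Each $M\in\CA^\circ$ has a successor $M^+$.

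\begin{lemma}\label{expand}
For every $u\in E$,
$$u=\sum_{P\in\CA}\chi(P,u)\,\Delta_P+\sum_{P\in\CA^\circ}e(P,u)\,\Delta_{P^+}(-1).$$
\end{lemma}

\begin{pf}
The vectors $\Delta_P$ and $\Delta_{P^+}(-1)$ lie in $E$, and there are $2N-n=\dim E$ of them. It suffices to check that the given functionals are dual to them. By Lemma \ref{chain}, and because $G$ is null,
\begin{align*}
\chi(P,\Delta_M)&=\one(P=M), & \chi(P,\Delta_{M^+}(-1))&=-e(P,\Delta_{M^+})=0,\\
e(P,\Delta_M)&=0, & e(P,\Delta_{M^+}(-1))&=-\chi(\Delta_{M^+},P)=\one(P=M).
\end{align*}
\end{pf}

So far we know that $\ext(M(k),P)$ vanishes on $\CA$ for $k=0,1,2$. The next lemma extends this to larger $k$. Its proof was suggested by the comparison of torsion classes in $\tau$-tilting theory \cite{AIR}.

\begin{lemma}\label{rigid}
For $M,P\in\CA$ and $k\geq1$ we have $\ext(M(k),P)=0$. In particular, $\chi(P,M(1))=\hom(P,M(1))$.
\end{lemma}

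\begin{pf}
We first show that if $M\in\CA^\circ$ and $Z=(M/M')(1)$ is a non-zero graded quotient of $M(1)$, then $\hom(P,Z)\neq0$ for some $P\in\CA$. Suppose not. Then (\ref{euler}) and Lemma \ref{basic} give $\chi(P,Z)\leq0$ for all $P\in\CA$. Moreover,
$$e(P,Z)=\chi(P,M')-\chi(P,M)\leq\hom(P,M')-\hom(P,M)\leq0 .$$
Now $[Z]\in E$, since $M$ is not injective, and all the vectors in Lemma \ref{expand} have nonnegative coordinates. That lemma gives $[Z]\leq0$, a contradiction.

For $P\in\CA_l$ and $k\geq1$ we have $\hom(M(k),Q_l)=0$, and hence
$$\ext(M(k),P)=\hom(M(k),Q_l/P).$$
This vanishes if $M$ is injective, since $M$ is then projective. It vanishes for $k=1$, since $G$ is null. Suppose that it vanishes for a given $k$ and all $M\in\CA$. A non-zero map $M(k+1)\to Q_l/P$ with $M\in\CA^\circ$ would have image $Z(k)$, with $Z$ as above. We could then find a non-zero map $P'(k)\to Z(k)\subseteq Q_l/P$ with $P'\in\CA$, which is impossible. The first assertion follows by induction.

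The second follows from (\ref{euler}), since $\ext(P,M(1))=\ext(M(3),P)$.
\end{pf}

The space of graded maps $Q_l\to Q_i(1)$ is zero unless $l\sim i$, when it is spanned by one map $\pi_{il}$. We regard the image of a submodule under $\pi_{il}$ as a submodule of $Q_i$. For $l\sim i$, $P\in\CA_l$ and $M\in\CA_i$, define
$$P\prec M\iff\pi_{il}(P)\subseteq M^- .$$
Let $M_{(l)}$ be the largest $P\in\CA_l$ with $P\prec M$, or $0$ if there is none.

\begin{lemma}\label{order}
Let $M\in\CA_i$. Then
\begin{equation}\label{mesh}
[M^-](1)+[M](-1)=\delta_{i,0}+\sum_{l\sim i}[M_{(l)}].
\end{equation}
If $l\sim i$ and $P\in\CA_l$, then exactly one of $P\prec M$ and $M\prec P$ holds.
\end{lemma}

\begin{pf}
Put $u=[M^-](1)+[M](-1)-\delta_{i,0}$, which lies in $E$. Let $P\in\CA_l$, with $l$ arbitrary for the moment. By Lemma \ref{chain},
$$-e(P,u)=\chi(P,M^-)+\chi(M,P)-\one(l=i)=0 .$$
Next, $\chi(P,M(-1))=-e(P,M)=0$ and $\chi(P,\delta_{i,0})=\hom(P,Q_i(1))-\one(l\sim i)$. So Lemma \ref{rigid} gives
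$$\chi(P,u)=\hom(P,M^-(1))-\hom(P,Q_i(1))+\one(l\sim i).$$
Every map $P\to Q_i(1)$ extends to $Q_l$. The right side is therefore $0$ unless $l\sim i$, and in that case it is
$$\one(\pi_{il}(P)\subseteq M^-)=\one(P\subseteq M_{(l)}).$$
The functionals $e(P,\cdot)$ and $\chi(P,\cdot)$ take these same values on $\sum_{l\sim i}[M_{(l)}]$. Now (\ref{mesh}) follows from Lemma \ref{expand}.

Let $l\sim i$. We have $\chi(M^-(1),P)=0=\chi(\delta_{i,0},P)$. Applying $\chi(\,\cdot\,,P)$ to (\ref{mesh}) thus gives $\hom(M,P(1))=\hom(M_{(l)},P)$, that is,
$$0\neq\pi_{li}(M)\subseteq P\iff0\neq M_{(l)}\subseteq P .$$
The case $P=Q_l$ shows that $\pi_{li}(M)=0$ if and only if $M_{(l)}=0$. Hence, for all $P'\in\CA_l\cup\{0\}$, we have $\pi_{li}(M)\subseteq P'$ if and only if $M_{(l)}\subseteq P'$. Taking $P'=P^-$, we conclude that
$$M\prec P\iff M_{(l)}\subseteq P^-\iff P\not\subseteq M_{(l)}\iff P\not\prec M.$$
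\end{pf}

\begin{pf}[Proof of Theorem \ref{unimod}]
If $P'\subseteq P\prec M\subseteq M'$, then $P'\prec M'$. By Lemma \ref{order}, inclusion and $\prec$ together therefore define a total order on $\CA_i\cup\CA_l$ for each edge $\{i,l\}$. Two total orders which agree on the intersection of their domains have a common extension. The Dynkin diagram is a tree, so by adding one leaf at a time we obtain a total order $M_1,\ldots,M_N$ on $\CA$ extending all of these.

Let $i_k$ be the type of $M_k$, and put $w_k=s_{i_1}\cdots s_{i_k}$. We claim that $\dv M_k=\omega_{i_k}-w_k\omega_{i_k}$. Write $M=M_k$, $i=i_k$ and $w=s_{i_1}\cdots s_{i_{k-1}}$. The modules $M^-$ and $M_{(l)}$ are the last terms of types $i$ and $l$ before $M$, or are zero if there are no such terms. By induction, their dimension vectors are $\omega_i-w\omega_i$ and $\omega_l-w\omega_l$. Forget the heights in (\ref{mesh}), and use $\alpha_i=2\omega_i-\sum_{l\sim i}\omega_l$. We obtain
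$$\dv M=\omega_i-w\Big(-\omega_i+\sum_{l\sim i}\omega_l\Big)=\omega_i-ws_i\omega_i,$$
as claimed.

It follows that $w\alpha_i=\dv(M/M^-)$ is positive, for every $k$. So $\bi=(i_1,\ldots,i_N)$ is reduced, and it has length $N$. By Theorem \ref{known}(ii) we have $M_k=V_k$, and so $G=G_\bi$.
\end{pf}

\begin{cor}\label{typeA}
In type $A_n$, every simplicial region of linearity of $R$ is $X_\bi$ for some reduced word $\bi$.
\end{cor}

\begin{pf}
In type $A_n$ the class of an atom has all its coordinates in $\{0,1\}$. If it were a positive combination of other such classes, then the coordinates in height $1$ would force the combination to be convex. This is impossible for a vertex of a cube. So distinct classes of atoms span distinct extreme rays of $K$. By Theorem \ref{regions}(iii), every simplicial region is unimodular.
\end{pf}

\section{An isomorphism of graphs}

Two commutation classes are {\em adjacent} if they contain words differing by one long braid relation. Two regions are {\em adjacent} if they meet in dimension $N-1$. The cones $X_\bi\cap\R^N_{\geq0}$ are simplicial, by Theorem \ref{cones}. For them, adjacency means having all but one of their extreme rays in common, which is the notion used in \cite[\S7]{CM}.

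\begin{prop}\label{inj}
We have $X_\bi=X_{\bi'}$ if and only if $\bi$ and $\bi'$ lie in the same commutation class.
\end{prop}

\begin{pf}
A commutation only permutes the modules $V_k$. Conversely, suppose that the two words have the same atoms. For each $i$ and $r$, the $r$th occurrence of $i$ then carries the same root $\dv(V_k/V_{k^-})$ in both words.

Assume that the words agree before position $k$, and let $q\geq k$ be the next position of the letter $i_k$ in $\bi'$. The root of $\bi'$ at position $q$ is $\alpha^k$ plus the sum of the roots of $\bi'$ at those positions $p$ with $k\leq p<q$ and $i'_p\sim i_k$. It also equals $\alpha^k$, so there is no such $p$. We can therefore commute the letter at position $q$ into position $k$, and continue by induction.
\end{pf}

Apply the proof of Theorem \ref{unimod} to $G_\bi$. By Proposition \ref{inj}, the word it produces is in the commutation class of $\bi$. Hence
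\begin{equation}\label{heap}
V_p\prec V_k\iff p<k\qquad\mbox{whenever }i_p\sim i_k .
\end{equation}

\begin{theorem}\label{graph}
The map $\bi\mapsto X_\bi$ is an isomorphism from the graph of commutation classes of reduced words to the graph of unimodular regions of linearity of $R$. In type $A_n$, the latter is the graph of all simplicial regions.
\end{theorem}

\begin{pf}
We have shown that the map is bijective. Two regions $X_\bi,X_{\bi'}$ are adjacent if and only if their sets of atoms $\CA,\CA'$ have $N-1$ elements in common. A long braid relation at positions $k,k+1,k+2$ replaces the weight $w_k\omega_{i_k}$ and permutes the other weights $w_p\omega_{i_p}$. So adjacent classes give adjacent regions.

Conversely, suppose that $\CA'$ is obtained from $\CA$ by replacing $M=V_k$ with $M'$. Then $M$ is not injective. By Theorem \ref{regions}(ii), a maximal null face is determined by its atoms with types in either one of $I_1,I_2$. So $M$ and $M'$ have different types, and the predecessor of $M^+$ in $\CA'$ is $M^-$.

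As $\bi$ is reduced, there is a position $p$ with $k<p<k^+$ and $i_p\sim i_k$. Let $p$ be any such position, and put $P=V_p$, $i=i_k$ and $l=i_p$. By (\ref{heap}),
$$\pi_{il}(P)\not\subseteq M^-,\qquad\pi_{li}(M^+)\not\subseteq P^- .$$
If $P$ had the same predecessor in $\CA'$ as in $\CA$, then $P$ and $M^+$ would contradict Lemma \ref{order} for $\CA'$. So $P$ is the successor of $M'$ in $\CA'$, and $p$ is unique.

We can therefore bring the letters at positions $k,p,k^+$ together by commutations, and apply a long braid relation. The resulting word $\bi''$ has all the atoms of $\CA$ except $M$. Thus $X_{\bi'}$ and $X_{\bi''}$ both lie across the same wall of $X_\bi$, and so they are equal. Proposition \ref{inj} finishes the proof.
\end{pf}

Theorem \ref{cones}, Corollary \ref{typeA} and Theorem \ref{graph} together prove the conjecture of Carter and Marsh for all $n$.

\section{Other types}\label{other}

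To construct further simplicial regions, we extend null faces from a connected subdiagram $J\subseteq I$. The atoms for $J$ are the atoms supported on $J$. Choose a reduced word $\bi$ whose first $r$ letters form a reduced word for the longest element of the parabolic subgroup of $J$.

\begin{lemma}\label{extend}
If $G_J$ is a maximal null face for $J$, then $G=G_J\oplus\bigoplus_{k>r}\R_{\geq0}[V_k]$ is a maximal null face for $I$.
\end{lemma}

\begin{pf}
For $i\in J$, let $Q_i^J$ be the largest submodule of $Q_i$ supported on $J$. It is injective for the subdiagram, so it is the last $V_k$ of type $i$ with $k\leq r$. Let $\mathcal W$ consist of the $Q_i^J$ and the $V_k$ with $k>r$. This set does not depend on the choice of the first $r$ letters, and these can be chosen so that $V_1=L_l$ for any given $l\in J$. By rigidity, $\Ext^1_\Lambda$ vanishes in both directions between $\mathcal W$ and all modules supported on $J$.

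Hence $e$ vanishes on $G\times G$. Also $\chi(M,P)=\one(M\subseteq P)$ whenever one of $M,P$ is in $\mathcal W$ and the other is in $\mathcal W$ or is an atom of $G_J$. It follows that the sum defining $G$ is direct and has dimension $N$, and that (\ref{sandwich}) holds on $\R G$ for all $k>r$.

Let $M$ be an atom in a maximal null face containing $G$. Its class lies in $\R G$. As in Proposition \ref{Gi}, either $M=V_k$ for some $k>r$, or $M$ is contained in some $Q_i^J$. In the second case $M$ is an atom for $J$ orthogonal to $G_J$, so it lies in $G_J$.
\end{pf}

\noindent{\bf Example}\\
In type $D_4$, let $0$ be the central vertex and let $l$ range over $1,2,3$. From the socle upwards, the layers of $Q_0$ are $0\,|\,123\,|\,00\,|\,123\,|\,0$. Those of $Q_1$ are $1\,|\,0\,|\,23\,|\,0\,|\,1$, and similarly for $Q_2$ and $Q_3$. For $v\in E$ we find
\begin{align*}
e(L_l,v)&=v_{0,1}-v_{l,2}, & e(\soc^2Q_0,v)&=2v_{0,2}-\textstyle\sum_lv_{l,3},\\
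e(\rad Q_l,v)&=v_{l,4}-v_{0,5}, & e(\soc^3Q_0,v)&=\textstyle\sum_lv_{l,3}-2v_{0,4}.
\end{align*}
The non-injective atoms of type $0$ on which the left-hand forms vanish are those between $\soc^2Q_0$ and $\soc^3Q_0$. The non-injective atoms of the other types on which the right-hand forms vanish are the $L_l$ and the $\rad Q_l$. So these atoms, with the four injectives, span a maximal null face. It contains $13$ classes of atoms, one of which is the midpoint of $[\soc^2Q_0]$ and $[\soc^3Q_0]$. As $N=12$, the corresponding region is simplicial but not unimodular.

\medskip
Now let $\g$ be arbitrary. The words $\bj,\bj'$ and the simplicial regions are defined as before. In the definition (\ref{Lcone}) of $C_\bi$, the term $a_p$ is given the coefficient $-\langle\alpha_{i_p},\alpha_{i_k}^\vee\rangle$, as in \cite{CMM}.

\begin{theorem}\label{all}
Let $\g$ be any simple Lie algebra. For each reduced word $\bi$, the map $S_\bi^\bj$ is linear on $C_\bi$, and $S_\bi^\bj(C_\bi)=X_\bi\cap\N^N$ for a simplicial region of linearity $X_\bi$ of $R$. Every simplicial region is of this form if and only if $\g$ has type $A$.
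\end{theorem}

\begin{pf}
In types $D$ and $E$, apply Lemma \ref{extend} to the example above. We obtain a simplicial region which is not unimodular. With Theorem \ref{cones} and Corollary \ref{typeA}, this settles the simply-laced case.

Otherwise, the vertices for $\g$ are the orbits of an automorphism $\tau$ of a diagram of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$, and $\tau$ preserves the bipartition. Replacing each letter of $\bi$ by its orbit gives a reduced word $\hat\bi$ for this diagram. By \cite{L4}, $\B$ is identified with the set of $\tau$-fixed elements of the simply-laced canonical basis, in such a way that $\phi_{\hat\bi}$ is obtained from $\phi_\bi$ by repeating coordinates. The first-coordinate rule shows that the Kashiwara operator of an orbit is the product of those of its vertices. So the same holds for $\psi_{\hat\bi}$ and $\psi_\bi$. Thus $R$, $S_\bi^\bj$ and $C_\bi$ are the restrictions of their simply-laced counterparts to the fixed points.

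Let $G$ be a $\tau$-stable maximal null face. By averaging, $X_G$ has fixed interior points. Hence $X_G^\tau$ is a region of linearity for $\g$, and it determines $G$. It is simplicial if the cone $G^\tau$ is simplicial, and the fixed part of a simplicial cone is simplicial. Taking $G=G_{\hat\bi}$ proves the first assertion.

For the last assertion, apply Lemma \ref{extend} with $J$ stable under $\tau$ and a word of the form $\hat\bi$. If $\tau$ has order $3$, use the example in type $D_4$. If $\tau$ has order $2$, take $J$ of type $A_3$ with its ends exchanged by $\tau$. Let $G_J$ be spanned by the injectives for $J$ and the four non-injective atoms for $J$ whose type is the middle vertex. These four span the cone over a square, whose fixed part has dimension $2$. In each case $G^\tau$ is simplicial. But $G$ has more classes of atoms than its dimension, so it does not come from a reduced word.
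\end{pf}

\section{A correspondence of monomials}

Let $F_\bi^{(a)}=F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)}$ be a monomial in divided powers of the generators of $U^-$, and put $M_\bi=\{F_\bi^{(a)}:a\in C_\bi\}$. In type $A_4$ we have $M_\bi\subseteq\B$ \cite{M1}, and \cite[Theorem 8.5]{CM} states that $\phi_\bj(M_\bi)=X_\bi\cap\N^N$. Examples of Reineke and Xi show that the inclusion can fail in type $A_5$ (see \cite[\S1]{CMM}). This failure is the only obstruction to extending the theorem.

\begin{cor}
Let $\g$ be any simple Lie algebra. If $a\in C_\bi$ and $F_\bi^{(a)}\in\B$, then $F_\bi^{(a)}=\psi_\bi^{-1}(a)$. Hence $\phi_\bj(M_\bi\cap\B)\subseteq X_\bi\cap\N^N$, with equality if and only if $M_\bi\subseteq\B$.
\end{cor}

\begin{pf}
For $a\in Y_\bi$, the element $\psi_\bi^{-1}(a)$ has coefficient $1$ in the expansion of $F_\bi^{(a)}$ in the basis $\B$ \cite[\S10]{Li}. This gives the first statement. The rest follows from Theorem \ref{all}, since $S_\bi^\bj$ is injective.
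\end{pf}

\begin{thebibliography}{99}\small
\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten. $\tau$-tilting theory. {\em Compos. Math.} 150 (2014).
\bibitem{BZ} A. Berenstein and A. Zelevinsky. Tensor product multiplicities, canonical bases and totally positive varieties. {\em Invent. Math.} 143 (2001).
\bibitem{CMM} P. Caldero, B. Marsh and S. Morier-Genoud. Realisation of Lusztig cones. {\em Represent. Theory} 8 (2004). arXiv:math/0312208.
\bibitem{CM} R. Carter and B. Marsh. Regions of linearity, Lusztig cones and canonical basis elements for the quantized enveloping algebra of type $A_4$. {\em J. Algebra} 234 (2000). arXiv:math/0008050.
\bibitem{CM2} R. Carter and B. Marsh. Canonical bases and piecewise-linear combinatorics. arXiv:math/0008059.
\bibitem{CB} W. Crawley-Boevey. On the exceptional fibres of Kleinian singularities. {\em Amer. J. Math.} 122 (2000).
\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer. Kac--Moody groups and cluster algebras. {\em Adv. Math.} 228 (2011).
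\bibitem{GKS} V. Genz, G. Koshevoy and B. Schumann. Combinatorics of canonical bases revisited: type A. arXiv:1611.03465.
\bibitem{HL} D. Hernandez and B. Leclerc. A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules. {\em J. Eur. Math. Soc.} 18 (2016).
\bibitem{J} Y. Jiang. Parametrizations of canonical bases and irreducible components of nilpotent varieties. {\em Int. Math. Res. Not.} (2014). arXiv:1110.2937.
\bibitem{K} M. Kashiwara. On crystal bases of the $q$-analogue of universal enveloping algebras. {\em Duke Math. J.} 63 (1991).
\bibitem{KS} M. Kashiwara and Y. Saito. Geometric construction of crystal bases. {\em Duke Math. J.} 89 (1997).
\bibitem{Li} P. Littelmann. Cones, crystals, and patterns. {\em Transform. Groups} 3 (1998).
\bibitem{L1} G. Lusztig. Canonical bases arising from quantized enveloping algebras. {\em J. Amer. Math. Soc.} 3 (1990).
\bibitem{L2} G. Lusztig. Quivers, perverse sheaves, and quantized enveloping algebras. {\em J. Amer. Math. Soc.} 4 (1991).
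\bibitem{L3} G. Lusztig. Tight monomials in quantized enveloping algebras. {\em Israel Math. Conf. Proc.} 7 (1993).
\bibitem{L4} G. Lusztig. Piecewise linear parametrization of canonical bases. {\em Pure Appl. Math. Q.} 7 (2011). arXiv:0807.2824.
\bibitem{M1} B. Marsh. More tight monomials in quantized enveloping algebras. {\em J. Algebra} 204 (1998).
\bibitem{M2} B. Marsh. Rectangle diagrams for the Lusztig cones of quantized enveloping algebras of type $A$. arXiv:math/0008040.
\bibitem{MR} B. Marsh and M. Reineke. Canonical basis linearity regions arising from quiver representations. arXiv:math/0209188.
\bibitem{MG} S. Morier-Genoud. Rel\`evement g\'eom\'etrique de la base canonique et involution de Sch\"utzenberger. {\em C. R. Math. Acad. Sci. Paris} 337 (2003).
\bibitem{MY} E. Mukhin and C. A. S. Young. Path description of type B $q$-characters. {\em Adv. Math.} 231 (2012).
\bibitem{ST} A. Savage and P. Tingley. Quiver grassmannians, quiver varieties and the preprojective algebra. {\em Pacific J. Math.} 251 (2011). arXiv:0909.3746.
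\end{thebibliography}

\end{document}
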